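\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cB}{\mathcal B}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[Positivity of long products]{Positivity of long products of Jack and Heckman--Opdam polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Jack polynomials, positive coefficients, root systems, $\beta$-addition}
\subjclass[2020]{33C52, 05E05, 60B20}

\begin{abstract}
A conjecture of Stanley predicts that products of Jack polynomials have nonnegative Jack coefficients. We prove this positivity, for every positive value of the parameter, for products of sufficiently many Jack polynomials whose partitions have gaps of comparable size. The number of factors required does not depend on the size of the partitions, and the result holds for the Heckman--Opdam polynomials of every reduced root system. We also characterize the invariant polynomials with regular highest weight whose large powers have fully positive Heckman--Opdam coefficients. As an application, we show for every $\beta>0$ that the $\beta$-sum of sufficiently many spectra with comparable gaps is a probability measure.
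\end{abstract}
\maketitle

\section{Introduction and main results}

For a family of orthogonal polynomials, a basic question is whether products of its members expand in the family with nonnegative coefficients. For Jack polynomials with positive parameter, this is predicted by a conjecture of Stanley \cite[Conjecture 8.3]{St}. The scaling limit of the prediction is a positive product formula for multivariate Bessel functions, conjectured by R\"osler \cite{R03}. In random matrix theory it appears as the conjecture that $\beta$-addition of spectra is given by a probability measure for all $\beta>0$ (see Gorin--Marcus \cite{GM} and also \cite{BCG}).

\medskip
Positivity is classical for the parameters attached to symmetric spaces, which include $\beta=1,2,4$, and for the factors covered by the Pieri rules \cite{St}. R\"osler \cite{R10} obtained it for certain continuous families of parameters of type $BC$. A proof by Mickler of Stanley's related Conjecture 8.5, on the case of Littlewood--Richardson coefficient one, is reported in \cite{Rem}. For general factors and a general parameter there is no underlying group, and the problem is open.

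\medskip
In this paper, we prove positivity in every rank and for all positive parameters when there are enough factors with comparable gaps. Let $R$ be a reduced crystallographic root system spanning a Euclidean space $\fa$. Denote its positive roots by $R_+$, its simple roots by $\alpha_j$ for $j\in I=\{1,\dots,r\}$, its root lattice by $Q$ and its Weyl group by $W$. Let $Q_+$ consist of the nonnegative integer combinations of the $\alpha_j$, and write $\lambda\le\mu$ if $\mu-\lambda\in Q_+$. Put $e^\nu(z)=e^{\ip{\nu}{z}}$ for $z\in\fa_\C$.

Fix a $W$-invariant multiplicity $k=(k_\alpha)$ with all $k_\alpha\ge0$. For a dominant weight $\lambda$, the \emph{Heckman--Opdam polynomial} $P_\lambda$ is the orbit sum of $e^\lambda$ plus a combination of lower orbit sums. These polynomials are orthogonal on the torus $z=i\theta$ for the weight
\[
\delta(\theta)=\prod_{\alpha\in R_+}\big|2\sin(\ip{\alpha}{\theta}/2)\big|^{2k_\alpha}.
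\]
We say that a real $W$-invariant exponential polynomial $f$ has \emph{highest weight} $\mu$ if $f=\sum_{\lambda\le\mu}c_\lambda P_\lambda$ with $c_\mu\ne0$. It is \emph{fully $k$-positive} if $c_\lambda>0$ for every dominant $\lambda\le\mu$. The weight $\mu$ is \emph{regular} if $\ip{\mu}{\alpha_j^\vee}>0$ for all $j$.

\begin{theorem}\label{main}
Suppose that all $k_\alpha>0$, and let $A\ge1$. There exists $N_0=N_0(R,k,A)$ with the following property. Let $N\ge N_0$ and $L\ge1$, and let $\mu_1,\dots,\mu_N$ be weights such that
\[
L\le\ip{\mu_l}{\alpha_j^\vee}\le AL\qquad\text{for all $l$ and $j$}.
\]
Then $P_{\mu_1}\cdots P_{\mu_N}$ is fully $k$-positive.
\end{theorem}

For $R=A_{n-1}$, the $P_\lambda$ are the Jack polynomials in $n$ variables with parameter $1/k$, restricted to $x_1\cdots x_n=1$. The hypothesis then says that the $n-1$ differences of consecutive parts of each partition lie in $[L,AL]$. Since $N_0$ is independent of $L$, the theorem passes to the scaling limit (Corollary \ref{cor} below).

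\medskip
For powers of a single polynomial we obtain a complete criterion, which allows negative coefficients. If $f$ has highest weight $\mu$, then
\begin{equation}\label{defF}
f=e^\mu F(u),\qquad u=(e^{-\alpha_1},\dots,e^{-\alpha_r}),
\end{equation}
for a real polynomial $F$ in $r$ variables.

\begin{theorem}\label{powers}
Let $f$ be a real $W$-invariant exponential polynomial with regular highest weight. The following statements are equivalent:
\begin{enumerate}[(a)]
\item $F(0)>0$; for each $j$, $\partial_jF>0$ on $\{u\in[0,\infty)^r: u_j=0\}$; and $|F(u)|<F(|u_1|,\dots,|u_r|)$ for all $u\in\C^r\setminus[0,\infty)^r$.
\item For every $k\ge0$, all sufficiently large powers of $f$ are fully $k$-positive.
\item For some $k\ge0$, all sufficiently large powers of $f$ are fully $k$-positive.
\end{enumerate}
\end{theorem}

For $k=0$, this criterion is a special case of a theorem of Tan and To \cite{TT}, which extends work of De Angelis \cite{DA} by means of the Positivstellensatz of Catlin and D'Angelo \cite{CD}. We use that theorem in the proof of Theorem \ref{powers}. Thom \cite{Th} applied the same Positivstellensatz to characters of unitary groups, which correspond to $k=1$.

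\medskip
Our proofs use the saddle point method, as in \cite{DA} and in the work on tensor powers in \cite{Bi,TZ}. For general $k$ there is no Weyl character formula and $\delta$ is not analytic, so the contour in the orthogonality integral cannot be moved directly. The main new ingredient is an integral formula for the coefficients on a shifted torus, with an error bound that is uniform near the walls of the Weyl chamber. We derive it by Levinson's method of asymptotic integration \cite{Le}. R\"osler and de Jeu \cite{RJ} applied a method of this kind to the Dunkl kernel.

\medskip
The conjectures of Stanley and R\"osler concern two factors, and we do not prove them in that case. Our $N_0$ comes from a compactness argument and is not explicit. We also do not treat singular highest weights.

\medskip
Let $\cB_k(a,z)$ be the Bessel function of $R$, that is, the $W$-average of the Dunkl kernel, normalized by $\cB_k(a,0)=1$. Theorem \ref{main} has the following consequence.

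\begin{corollary}\label{cor}
Suppose that all $k_\alpha>0$, and let $N\ge N_0(R,k,4A)$. Let $a_1,\dots,a_N\in\fa$ satisfy $L\le\ip{a_l}{\alpha_j^\vee}\le AL$ for all $l,j$ and some $L>0$. Then there is a compactly supported probability measure $\mathfrak m$ on the closed Weyl chamber such that
\[
\prod_{l=1}^N\cB_k(a_l,z)=\int\cB_k(c,z)\,d\mathfrak m(c)\qquad(z\in\fa_\C).
\]
\end{corollary}

In type $A$ with $k=\beta/2$, this identity defines the $\beta$-sum of the spectra $a_1,\dots,a_N$. In particular, for all $\beta>0$, all large $\beta$-convolution powers of a simple spectrum are probability measures.

\medskip
Section \ref{s2} recalls background material. Section \ref{s3} gives the integral formula, and Section \ref{s4} gives uniform estimates for the factors. We prove the two theorems in Section \ref{s5} and deduce Corollary \ref{cor} in Section \ref{s6}.

\section{Cherednik operators and Bessel functions}\label{s2}

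The results in this section are known, and we refer to the cited papers for their proofs. Put $\rho=\frac12\sum_{\alpha\in R_+}k_\alpha\alpha$ and $(wf)(z)=f(w^{-1}z)$. The Cherednik operators are
\[
T_\eta=\partial_\eta+\sum_{\alpha\in R_+}k_\alpha\ip{\alpha}{\eta}\frac{1-s_\alpha}{1-e^{-\alpha}}-\ip{\rho}{\eta}\qquad(\eta\in\fa).
\]

\subsection*{Nonsymmetric polynomials}
For each weight $\nu$ there is an exponential polynomial $E_\nu\neq0$, with exponents in $\nu+Q$, such that $T_\eta E_\nu=\ip{\tilde\nu}{\eta}E_\nu$ for all $\eta$ \cite[\S2]{O95}. Its coefficients are nonnegative by a theorem of Sahi \cite{Sa}. For dominant $\lambda$ we have:
\begin{enumerate}[(i)]
\item $\tilde\nu\in W(\lambda+\rho)$ if $\nu\in W\lambda$. Moreover $\widetilde{-\lambda}=-\lambda-\rho$, and $\tilde\lambda=\lambda+\rho$ if $\lambda$ is regular.
\item $P_\lambda$ lies in the span of the $E_\nu$ with $\nu\in W\lambda$. For each such $\nu$, the sum $\sum_wwE_\nu$ is a positive multiple of $P_\lambda$.
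\item $P_\lambda(-z)=P_{\lambda^*}(z)$, where $\lambda^*$ is the dominant element of $-W\lambda$.
\end{enumerate}
In particular, $P_\lambda$ has nonnegative coefficients. It satisfies \cite{He}
\begin{equation}\label{laplace}
\Big(\Delta+\sum_{\alpha\in R_+}k_\alpha\coth(\alpha/2)\,\partial_\alpha\Big)P_\lambda=\ip{\lambda}{\lambda+2\rho}P_\lambda .
\end{equation}
When all $k_\alpha>0$, Opdam's evaluation formula \cite{O89} reads
\begin{equation}\label{eval}
P_\lambda(0)=\prod_{\alpha\in R_+}
\frac{\Gamma(\ip{\lambda+\rho}{\alpha^\vee}+k_\alpha)\,\Gamma(\ip{\rho}{\alpha^\vee})}
{\Gamma(\ip{\lambda+\rho}{\alpha^\vee})\,\Gamma(\ip{\rho}{\alpha^\vee}+k_\alpha)}.
\end{equation}

\subsection*{The Knizhnik--Zamolodchikov system}
In terms of the functions $\psi_w=wE$, the equations $T_\eta E=\ip{\sigma}{\eta}E$ become
\begin{equation}\label{KZ}
\partial_\eta\psi_w=\Big(\ip{w\sigma}{\eta}-\frac12\sum_{\alpha\in R_+}k_\alpha\ip{\alpha}{\eta}\coth\frac\alpha2\Big)\psi_w
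+\sum_{\alpha\in R_+}\ip{\alpha}{\eta}b_{\alpha,w}\psi_{s_\alpha w},
\end{equation}
where $b_{\alpha,w}=\frac12k_\alpha\big(\coth(\alpha/2)+\sgn(w^{-1}\alpha)\big)$ and $\sgn$ is the sign of a root. For every $\sigma$, this system for a vector $(\psi_w)_{w\in W}$ is integrable: its covariant derivatives commute (see \cite{Ch,Ma} and \cite[\S3]{O95}).

\subsection*{Bessel functions}
If $T\to\infty$ and $\lambda/T\to a$, then
\begin{equation}\label{bessel}
P_\lambda(z/T)/P_\lambda(0)\longrightarrow\cB_k(a,z)
\end{equation}
locally uniformly in $z$ \cite{BO,dJ}. For $h>0$ and $a\in\fa$, one has \cite{Du}
\begin{equation}\label{gauss}
\int_\fa e^{-h|t|^2/2}\,\cB_k(a,-it)\prod_{\alpha\in R_+}|\ip{\alpha}{t}|^{2k_\alpha}dt=c\,e^{-|a|^2/2h},
\end{equation}
with $c=c(R,k,h)>0$. The Bessel function of a reducible root system is the product of those of its components.

\subsection*{The monomial basis}
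Let $f$ have regular highest weight $\mu$. The Newton polytope of $F$ is the convex hull of $W\mu$, written in the coordinates \eqref{defF}. It is smooth, because the edges at $\mu$ have directions $-\alpha_j$. The group $W$ permutes the vertex charts of the associated toric manifold transitively. Written in one chart, \cite[Theorem 1.1]{TT} is therefore the following statement.

\begin{theorem}[Tan--To]\label{TT}
Condition {\rm(a)} of Theorem \ref{powers} holds if and only if, for all large $N$, the polynomial $F^N$ has a positive coefficient at every lattice point of its Newton polytope.
\end{theorem}

\section{An integral formula for the coefficients}\label{s3}

Let $J\subset I$, and let $R_J$ and $W_J$ be the corresponding root subsystem and Weyl group. Put $R^J=R_+\setminus R_J$ and
\[
\rho^J=\frac12\sum_{\alpha\in R^J}k_\alpha\alpha,\qquad
\Pi_J=\prod_{\alpha\in R^J}(1-e^{-\alpha})^{k_\alpha}.
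\]
Decompose vectors as $v=v'+v''$, with $v'$ in the span of $R_J$ and $v''$ orthogonal to it. Let $P^J$, $E^J$ and $\delta_J$ be the objects attached to $R_J$. For $\theta\in\fa$ write $\vartheta_j=\ip{\alpha_j}{\theta}$. All integrals in $\theta$ are over $\vartheta\in[-\pi,\pi]^r$. For a dominant weight $\lambda$, put
\[
p_\lambda(\theta')=P^J_{\lambda'}(-i\theta')/P^J_{\lambda'}(0),\qquad\text{so that }|p_\lambda|\le1 .
\]

\begin{proposition}\label{formula}
There is a constant $C=C(R,k)$ with the following property. Let $\lambda$ be dominant, and let $x\in\fa$ be orthogonal to $R_J$. Suppose that $0<d\le1$, that $\ell d\ge C$, and that
\[
\ip{\alpha_j}{x}\ge d,\qquad \ip{\lambda}{\alpha_j^\vee}\ge\ell\qquad\text{for all }j\notin J.
\]
Then there are a number $c>0$ and a function $\varepsilon(\theta)$ with $|\varepsilon|\le C(\ell d)^{-1/2}$ for which the following holds. If $g$ is a $W$-invariant exponential polynomial with exponents in $\lambda+Q$, the coefficient of $P_\lambda$ in $g$ equals
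\begin{equation}\label{coef}
c\int g(x+i\theta)\,e^{-i\ip{\lambda''}{\theta}}\,\Pi_J(x+i\theta)\,\big(p_\lambda(\theta')+\varepsilon(\theta)\big)\,\delta_J(\theta')\,d\theta .
\end{equation}
\end{proposition}

For $J=I$ this is orthogonality, with $\varepsilon=0$. In the rest of this section we assume $J\ne I$. Put $\sigma=-\lambda-\rho$ and
\[
\mathcal O=\{z\in\fa_\C:\operatorname{Re}\ip{\alpha}{z}>d/2\text{ for all }\alpha\in R^J\}.
\]
Define $\xi\in\fa$ by $\ip{\alpha_j}{\xi}=0$ for $j\in J$ and $\ip{\alpha_j}{\xi}=1$ for $j\notin J$. Set
\[
y^0_w=e^{-\lambda''}\,wE^J_{-\lambda'}\quad(w\in W_J),\qquad y^0_w=0\quad(w\notin W_J).
\]

\begin{lemma}\label{levinson}
There is a holomorphic vector $y$ on $\mathcal O$ such that $\psi=e^{-2\rho^J}\Pi_J^{-1}y$ solves \eqref{KZ} and
\begin{equation}\label{yerr}
\max_w|y_w(z)-y^0_w(z)|\le C(\ell d)^{-1/2}\max_w|y^0_w(z)|.
\end{equation}
The vector $e^\lambda y$ depends only on $e^{-\alpha_1},\dots,e^{-\alpha_r}$. As $t\to\infty$,
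\begin{equation}\label{ydecay}
e^{t\ip{\lambda}{\xi}}(y-y^0)(z+t\xi)=O(e^{-t})\quad\text{locally uniformly in }z.
\end{equation}
\end{lemma}

\begin{proof}
In terms of $y$, the system \eqref{KZ} reads
\begin{equation}\label{KZy}
\begin{split}
\partial_\eta y_w={}&\Big(\ip{w\sigma+\rho^J}{\eta}-\frac12\sum_{\alpha\in R_+\cap R_J}k_\alpha\ip{\alpha}{\eta}\coth\frac\alpha2\Big)y_w\\
&+\sum_{\alpha\in R_+}\ip{\alpha}{\eta}b_{\alpha,w}y_{s_\alpha w}.
\end{split}
\end{equation}
We first solve it for $\eta=\xi$, where the roots of $R_J$ drop out. For $Y(t)=e^{t\ip{\lambda}{\xi}}y(z+t\xi)$, the equation is
\[
\dot Y_w=\gamma_wY_w+\sum_{\alpha\in R^J}\ip{\alpha}{\xi}\,b_{\alpha,w}(z+t\xi)\,Y_{s_\alpha w},
\qquad \gamma_w=\ip{w\sigma-\sigma}{\xi}.
\]
If $w\in W_J$, then $\gamma_w=0$. Otherwise $w$ moves a fundamental weight $\omega_j$ with $j\notin J$. The coefficient of $\alpha_j$ in $\omega_j-w\omega_j$ is then at least $1$, so $\gamma_w\ge\ell$.

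Consider the integral equation
\begin{equation}\label{volterra}
Y_w(t)=y^0_w(z)-\int_t^\infty e^{-\gamma_w(s-t)}\sum_{\alpha\in R^J}\ip{\alpha}{\xi}\,b_{\alpha,w}(z+s\xi)\,Y_{s_\alpha w}(s)\,ds .
\end{equation}
Let $h(t)=(e^{t+d/2}-1)^{-1}$. This function is decreasing, and
\[
\int_0^\infty h(1+h)\,dt=h(0)\le2/d.
\]
For $\alpha\in R^J$ we have $|b_{\alpha,w}(z+t\xi)|\le C(1+h(t))$. If $s_\alpha w\in W_J$, then $w\notin W_J$ and $w^{-1}\alpha$ is negative, so in this case $|b_{\alpha,w}(z+t\xi)|\le Ch(t)$. Put $\zeta=(d/\ell)^{1/2}$ and
\[
\|Y\|=\sup_{t\ge0}\max\Big(\max_{w\in W_J}|Y_w(t)|,\ \max_{w\notin W_J}\frac{|Y_w(t)|}{\zeta h(t)}\Big).
\]
For $w\in W_J$, the integral in \eqref{volterra} has modulus at most $C\zeta h(t)\|Y\|$. For $w\notin W_J$, its modulus is at most $C\ell^{-1}(1+\zeta/d)h(t)\|Y\|$. Hence the integral operator has norm at most $C(\ell d)^{-1/2}$, which is less than $1/2$ when $\ell d$ is large.

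Thus \eqref{volterra} has a unique solution $Y(t;z)$ of finite norm, and it is holomorphic in $z$. Put $y(z)=Y(0;z)$. Since $y^0(z+t\xi)=e^{-t\ip{\lambda}{\xi}}y^0(z)$, uniqueness gives $y(z+t\xi)=e^{-t\ip{\lambda}{\xi}}Y(t;z)$. Uniqueness also gives the periodicity of $e^\lambda y$. The bounds above give \eqref{yerr} and \eqref{ydecay}.

Now let $\eta$ be arbitrary, and let $\nabla_\eta y$ be the difference of the two sides of \eqref{KZy}, away from the poles of the coefficients. By integrability, $\nabla_\eta y$ again solves the equation in the direction $\xi$.

For $w\in W_J$, the component $(\nabla_\eta y^0)_w$ vanishes by \eqref{KZ} for $R_J$. For $w\notin W_J$, it involves only the $b_{\alpha,w}$ with $s_\alpha w\in W_J$, which are $O(h(t))$ along the ray $z+t\xi$. Together with \eqref{ydecay} and Cauchy's estimates, this shows that
\[
e^{t\ip{\lambda}{\xi}}(\nabla_\eta y)(z+t\xi)=O(e^{-t}).
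\]
This function of $t$ therefore has finite norm and solves \eqref{volterra} with $y^0$ replaced by $0$. By uniqueness it vanishes.
\end{proof}

\begin{proof}[Proof of Proposition \ref{formula}]
For any exponential polynomial $g$ with exponents in $\lambda+Q$, define
\[
\mathcal I(g)=\sum_w\int (wg)\,y_w\,\Pi_J\,\delta_J\,d\theta=\sum_w\int (wg)\,\psi_w\,\Theta\,d\theta,
\]
where $z=x+i\theta$ and $\Theta=e^{2\rho^J}\Pi_J^2\delta_J$. The integrands are periodic. On the contour we interpret $\partial_\eta$ as $-i$ times the derivative in $\theta$ along $\eta$. Then
\[
\partial_\eta\Theta=\sum_{\alpha\in R_+}k_\alpha\ip{\alpha}{\eta}\coth(\alpha/2)\,\Theta .
\]

Take $g(z)=E_\nu(-z)$ and write $g_w=wg$. Applying \eqref{KZ} to $\psi$ and to $(wE_\nu)_w$, we obtain
\begin{align*}
\Theta^{-1}\partial_\eta(g_w\psi_w\Theta)={}&\ip{w(\sigma-\tilde\nu)}{\eta}\,g_w\psi_w\\
&+\sum_{\alpha\in R_+}\ip{\alpha}{\eta}\big(b_{\alpha,w}\,g_w\psi_{s_\alpha w}+b_{\alpha,s_\alpha w}\,g_{s_\alpha w}\psi_w\big).
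\end{align*}
Put $\eta=w\eta_0$ and sum over $w$. The second line cancels under $w\mapsto s_\alpha w$. The function $\delta_J$ has integrable weak first derivatives, so each $\partial_\eta(g_w\psi_w\Theta)$ has integral zero. Hence $\ip{\sigma-\tilde\nu}{\eta_0}\mathcal I(g)=0$ for all $\eta_0$. By (i)--(iii) of Section \ref{s2}, it follows that $\mathcal I(P_\mu)=0$ for all dominant $\mu\ne\lambda$ in $\lambda+Q$.

By Cauchy's theorem, $\mathcal I(P_\lambda)$ does not change when $x$ is replaced by $x+t\xi$. Let $t\to\infty$ and use \eqref{ydecay}. Only the exponents of $P_\lambda$ that differ from $\lambda$ by roots of $R_J$ survive. These terms form $e^{\lambda''}$ times the sum of $P^J_{\lambda'}$ and lower polynomials $P^J$. Moreover, on the contour,
\begin{equation}\label{sumy}
\sum_wy^0_w=|W_J|\,E^J_{-\lambda'}(0)\,e^{-\ip{\lambda''}{z}}\,p_\lambda(\theta').
\end{equation}
Orthogonality for $R_J$ now shows that $\mathcal I(P_\lambda)>0$.

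For invariant $g$, the coefficient of $P_\lambda$ is therefore $\mathcal I(g)/\mathcal I(P_\lambda)$. By Sahi's theorem, $|y^0_w|\le E^J_{-\lambda'}(0)e^{-\ip{\lambda''}{x}}$ on the contour. Formula \eqref{coef} follows from \eqref{yerr} and \eqref{sumy}.
\end{proof}

\section{Uniform estimates for the factors}\label{s4}

Let $f=e^\mu F(u)$ be as in \eqref{defF}, and let $L\ge1$. For $u\in[0,1]^r$ put
\[
\tau_j=\frac1{1-u_j+1/L},\qquad
\mathbf m(u)=\mu-\sum_j u_j\,\partial_j\log F(u)\,\alpha_j ,
\]
and write $ue^{-i\vartheta}=(u_je^{-i\vartheta_j})_j$. We call $f$ \emph{$(L,C_0)$-admissible} if the following conditions hold for all $u\in[0,1]^r$ and all $j$:
\begin{enumerate}[(S1)]
\item $F(u)>0$, and $|F(u+\Delta)|\le C_0F(u)$ for all $\Delta\in\C^r$ with $|\Delta_l|\le1/(2\tau_l)$ for each $l$.
\item $\partial_j\log F(u)\ge\tau_j/C_0$.
\item $C_0^{-1}L(1-u_j)\tau_j\le\ip{\mathbf m(u)}{\alpha_j^\vee}\le C_0L(1-u_j)\tau_j$.
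\item $|F(ue^{-i\vartheta})|\le F(u)\big(1+\sum_lu_l\tau_l^2\vartheta_l^2\big)^{-1/C_0}$ for $\vartheta\in[-\pi,\pi]^r$.
\end{enumerate}
The purpose of this section is to prove the following proposition.

\begin{proposition}\label{admissible}
Suppose that all $k_\alpha>0$. There is a constant $C_0=C_0(R,k,A)$ such that $P_\mu$ is $(L,C_0)$-admissible whenever $L\ge1$ and $L\le\ip{\mu}{\alpha_j^\vee}\le AL$ for all $j$.
\end{proposition}

We identify $\beta=\sum\beta_j\alpha_j\in Q_+$ with its coordinate vector and put $|\beta|=\sum\beta_j$. If $F=\sum a(\beta)u^\beta$ has nonnegative coefficients, then $\pi_u(\beta)=a(\beta)u^\beta/F(u)$ is a probability distribution. The mean of $\beta_j$ is $u_j\partial_j\log F$, and the characteristic function is
\[
\chi_u(\vartheta)=F(ue^{-i\vartheta})/F(u).
\]
Pairing each weight with its reflection in $\alpha_j$ gives
\begin{equation}\label{pairing}
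\ip{\mathbf m(u)}{\alpha_j^\vee}=\sum_{\beta:\,q>0}\pi_u(\beta)\,q\,(1-u_j^{\,q}),\qquad q=\ip{\mu-\beta}{\alpha_j^\vee}.
\end{equation}

\begin{lemma}\label{fixed}
Let $\mu$ be regular, and suppose that $F>0$ on $[0,1]^r$. Suppose also that some power of $F$ has nonnegative coefficients, with those of $1,u_1,\dots,u_r$ positive. Then for every $L_0$ there is $C_0$ such that $f$ is $(L,C_0)$-admissible for $1\le L\le L_0$.
\end{lemma}

\begin{proof}
Here $1/2\le\tau_j\le L_0$, and (S1) holds by compactness. For the other conditions we may replace $f$ by the given power. Then $\pi_u(0)\ge c$ and $\pi_u(\alpha_j)\ge cu_j$ for some $c>0$. These bounds give (S2), and by \eqref{pairing} they give (S3). They also give $|\chi_u(\vartheta)|\le1-c'u_j\vartheta_j^2$ for each $j$, which implies (S4).
\end{proof}

In the rest of this section, $f=P_\mu$ is as in Proposition \ref{admissible}. Constants, including those implicit in $\lesssim$ and $\asymp$, depend only on $R$, $k$ and $A$. Note that $\deg F\lesssim L$. Equation \eqref{laplace} gives $a(0)=1$ and the recursion
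\begin{equation}\label{freud}
\ip{2\mu+2\rho-\beta}{\beta}\,a(\beta)=2\sum_{\alpha\in R_+}k_\alpha\sum_{l\ge1}\ip{\mu-\beta+l\alpha}{\alpha}\,a(\beta-l\alpha).
\end{equation}
In particular $a(\alpha_j)>0$. Only finitely many $\mu$ occur when $L$ is bounded, so Lemma \ref{fixed} allows us to assume that $L$ is large.

Write $\Pi(u)=\prod_{\alpha\in R_+}(1-u^\alpha)^{k_\alpha}$ and $\Pi^{-1}=\sum K(\beta)u^\beta$. Then
\[
K(\beta)=\sum_{\sum m_\alpha\alpha=\beta}\ \prod_\alpha\kappa_\alpha(m_\alpha),\qquad
\kappa_\alpha(m)=\frac{(k_\alpha)_m}{m!}\asymp(1+m)^{k_\alpha-1}.
\]

\begin{lemma}\label{lower}
There is $\epsilon>0$ such that $a(\beta)\gtrsim K(\beta)$ whenever $|\beta|\le\epsilon L$.
\end{lemma}

\begin{proof}
Choose $\epsilon$ small. For $0<|\beta|\le\epsilon L$ and $\beta-l\alpha\in Q_+$, we have
\begin{gather*}
0<\ip{2\mu+2\rho-\beta}{\beta}\le2\ip{\mu}{\beta}e^{C|\beta|/L},\\
\ip{\mu-\beta+l\alpha}{\alpha}\ge\ip{\mu}{\alpha}e^{-C|\beta|/L}.
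\end{gather*}
The generating function $(1-t)^{-k_\alpha}$ yields
\[
k_\alpha\sum_{l\ge1}\kappa_\alpha(m-l)=m\kappa_\alpha(m),\qquad
k_\alpha\sum_{l\ge1}l\,\kappa_\alpha(m-l)=\frac{m+k_\alpha}{1+k_\alpha}\,m\kappa_\alpha(m).
\]
Also $\ip{\mu}{\alpha}\asymp L$, and $\sum m_\alpha^2\gtrsim|\beta|^2$ when $\sum m_\alpha\alpha=\beta$. Using $e^{bl/L}\ge1+bl/L$, we find for every $b>0$ that
\[
\sum_\alpha k_\alpha\ip{\mu}{\alpha}\sum_{l\ge1}K(\beta-l\alpha)\,e^{bl/L}\ge\ip{\mu}{\beta}K(\beta)\big(1+cb|\beta|/L\big).
\]
Fix $b$ so that $1+cbt\ge e^{2Ct}$ for $0\le t\le\epsilon$. Induction on $|\beta|$ in \eqref{freud} then gives $a(\beta)\ge K(\beta)e^{-b|\beta|/L}$.
\end{proof}

\begin{lemma}\label{upper}
For $u\in[0,1]^r$, $\vartheta\in[-\pi,\pi]^r$ and $j\in I$, we have
\begin{align}
F(u)&\lesssim\Omega(u):=\prod_{\alpha\in R_+}(1-u^\alpha+1/L)^{-k_\alpha},\label{up1}\\
|\chi_u(\vartheta)|&\lesssim(1+u_j\tau_j^2\vartheta_j^2)^{-k_{\alpha_j}/2}.\label{up2}
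\end{align}
\end{lemma}

\begin{proof}
Let $D$ be a large constant, and assume $L\ge D$. We first show that
\begin{equation}\label{adiabatic}
|(F\Pi)(ue^{-i\vartheta})|\lesssim(F\Pi)(u)\qquad\text{for }u\in[0,e^{-D/L}]^r.
\end{equation}
By continuity we may assume $u_j=e^{-\ip{\alpha_j}{x}}$ with $x\in\fa$. Put $y_w=e^\rho\,\Pi\cdot wE_\mu$. Consider a segment $z(t)=z_0+it\eta$, $0\le t\le1$, where $\operatorname{Re}z_0=x$ and $|\ip{\alpha}{\eta}|\asymp1$ for every root $\alpha$. Along it, \eqref{KZ} takes the form
\[
\dot y=i(S+B(t))y,\qquad S=\operatorname{diag}\ip{w(\mu+\rho)}{\eta},
\]
where $B$ has nonzero entries only in the positions $(w,s_\alpha w)$. With $q(t)=\sum_{\alpha\in R_+}|1-e^{-\alpha}(z(t))|^{-1}$, we have
\[
\|B\|\lesssim q,\qquad\|\dot B\|\lesssim q^2,\qquad q\lesssim L/D,\qquad\int_0^1q^2\,dt\lesssim L,
\]
with constants independent of $D$.

The diagonal entries of $S$ at $w$ and $s_\alpha w$ differ by $\ip{w(\mu+\rho)}{\alpha^\vee}\ip{\alpha}{\eta}$, which has modulus $\gtrsim L$. So we can solve $SX-XS=B$ entrywise, with $\|X\|\lesssim q/L$ and $\|\dot X\|\lesssim q^2/L$. Fix $D$ so that $\|X\|\le1/2$. The vector $\hat y=(1+X)y$ satisfies
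\[
\frac{d\hat y}{dt}=iS\hat y+(iXB+\dot X)y .
\]
Since $S$ is real, Gronwall's inequality gives $\|y(1)\|\lesssim\|y(0)\|$.

Each $\theta$ with $\vartheta\in[-\pi,\pi]^r$ is a sum $(\theta+\eta_0)+(-\eta_0)$ of two allowed directions, where $\eta_0$ is a fixed vector deep in the chamber. Hence $\|y(x+i\theta)\|\lesssim\|y(x)\|$. All the $y_w(x)$ are positive, and $\sum_wwE_\mu$ is a positive multiple of $P_\mu$. This proves \eqref{adiabatic}.

By \eqref{eval}, $F(1,\dots,1)\lesssim L^{\sum_{R_+} k_\alpha}$. Thus \eqref{adiabatic} shows that $|F\Pi|\lesssim1$ on the torus $|u_j|=e^{-D/L}$, and by the maximum principle on the polydisc it bounds. For $u\in[0,1]^r$ put $\bar u=e^{-D/L}u$. Then
\[
F(u)\asymp F(\bar u)\lesssim1/\Pi(\bar u)\asymp\Omega(u),
\]
which is \eqref{up1}.

Each factor of $\Pi(\bar u)/|\Pi(\bar ue^{-i\vartheta})|$ is at most $1$. Keeping only the factor of $\alpha_j$ in \eqref{adiabatic}, we see that $|\chi_{\bar u}|$ satisfies the bound \eqref{up2}. To pass from $\bar u$ to $u$, fix $\phi\in C_c^\infty(\R^r)$ equal to $e^{D\sum t_l}$ on a cube containing $\beta/L$ for every exponent $\beta$ of $F$. Then $F(ue^{-i\vartheta})$ is the convolution of $F(\bar ue^{-i\vartheta})$ with $\sum_n\phi(n/L)e^{-in\cdot\vartheta}$. By Poisson summation, this kernel is $O(L^r(1+L|\vartheta|)^{-M})$ on $[-\pi,\pi]^r$ for every $M$. Since $u_j\tau_j^2\le L^2$, the convolution preserves \eqref{up2} up to a constant.
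\end{proof}

\begin{proof}[Proof of Proposition \ref{admissible}]
Let $\epsilon'>0$ be small. Let $X_\alpha$, $\alpha\in R_+$, be independent random integers in $[0,\epsilon'L]$ such that $\Pr(X_\alpha=m)$ is proportional to $\kappa_\alpha(m)u^{m\alpha}$. The product of their normalizing constants is $\asymp\Omega(u)$. Lemma \ref{lower} and \eqref{up1} therefore give
\begin{equation}\label{minor}
F(u)\asymp\Omega(u),\qquad \pi_u(\beta)\gtrsim\Pr\Big(\sum_\alpha X_\alpha\alpha=\beta\Big).
\end{equation}

In (S1) we have $|u_j+\Delta_j|\le(1+1/L)u_j^*$, where $u_j^*=(1+u_j)/2$. Hence $|F(u+\Delta)|\lesssim F(u^*)\asymp\Omega(u^*)\asymp\Omega(u)$, and (S1) follows.

Put $X=X_{\alpha_j}$. If $u_j\le1/2$, then $\Pr(X=0)\gtrsim1$ and $\Pr(X=1)\gtrsim u_j$. If $u_j\ge1/2$, then $\Pr(X=m)\gtrsim1/\tau_j$ for $m_0\le m\le2m_0$, for a suitable positive integer $m_0\asymp\tau_j$. In both cases,
\[
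\mathbb EX\gtrsim u_j\tau_j,\qquad 1-|\mathbb Ee^{-i\vartheta_jX}|\gtrsim\min(1,u_j\tau_j^2\vartheta_j^2).
\]
By \eqref{minor}, the first bound gives (S2) for $u_j>0$, and by continuity for $u_j=0$. By \eqref{minor} and independence, the second bound holds with $\chi_u(\vartheta)$ in place of $\mathbb Ee^{-i\vartheta_jX}$. Together with \eqref{up2}, this gives (S4).

Finally, the integer $q$ in \eqref{pairing} is always $O(L)$, and by \eqref{minor} it exceeds $L/2$ with probability $\gtrsim1$. Since $(1-u_j)\tau_j\asymp\min(1,L(1-u_j))$, we obtain (S3).
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{powers}}\label{s5}

\begin{proposition}\label{saddle}
For $k\ge0$ and $C_0\ge1$ there is $N_0$ with the following property. For every $L\ge1$, every product of at least $N_0$ polynomials that are $(L,C_0)$-admissible is fully $k$-positive.
\end{proposition}

\begin{proof}
Suppose not. Then there is a sequence of such products $g=e^\mu G(u)$, with $N\to\infty$ factors, and of dominant weights $\lambda=\mu-\sum n_j\alpha_j\le\mu$, such that the coefficient of $P_\lambda$ in $g$ is not positive. The scale $L$ may vary along the sequence. We suppress the index and pass to subsequences freely.

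Put $\varphi=\log G$ and $M_j=u_j\partial_j\varphi$. By (S1) and Cauchy's estimates, $\varphi$ is holomorphic on a polydisc of radii $c/\tau_j$ about each $u\in[0,1]^r$. There it satisfies
\begin{equation}\label{derivs}
\partial_{j_1}\cdots\partial_{j_m}\varphi=O(N\tau_{j_1}\cdots\tau_{j_m})\qquad(1\le m\le3).
\end{equation}

\medskip\noindent
\emph{Step 1: The saddle point.}
Let $u$ minimize $\varphi(u)-\sum_{n_j>0}n_j\log u_j$ on $[0,1]^r$. If $n_j=0$, then $u_j=0$ by (S2). Thus $M_j(u)=n_j$ when $u_j<1$, and $M_j(u)\le n_j$ when $u_j=1$.

Put $\beta=\sum(n_j-M_j(u))\alpha_j$. By (S3), the vector $\lambda+\beta=\mu-\sum M_j(u)\alpha_j$ is orthogonal to each $\alpha_j$ with $u_j=1$, and hence to $\beta$. So $|\beta|^2$, here the squared Euclidean norm, equals $-\ip{\lambda}{\beta}\le0$. Thus $\beta=0$. From (S2), (S3) and \eqref{derivs} we get
\begin{equation}\label{sizes}
n_j=M_j(u)\asymp Nu_j\tau_j,\qquad \ip{\lambda}{\alpha_j^\vee}\asymp NL(1-u_j)\tau_j .
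\end{equation}

\medskip\noindent
\emph{Step 2: The contour.}
We may assume that each of the sequences $Nu_j$ and $\sqrt N(1-u_j)\tau_j$ is bounded or tends to infinity. Let $I_0$ be the set of $j$ for which the first is bounded, and let $J$ be the set for which the second is bounded. These sets are disjoint. Put $I_1=I\setminus(I_0\cup J)$. For $j\in I_0$ we may assume that $n_j$ is constant. Define $v$ and $x$ by
\[
v_j=e^{-\ip{\alpha_j}{x}}=\begin{cases}1/N&\text{if }j\in I_0,\\ u_j&\text{if }j\in I_1,\\ 1&\text{if }j\in J.\end{cases}
\]
Then $\tau_j|v_j-u_j|=O(N^{-1/2})$ for all $j$. In particular, the values of $\tau_j$ at $u$ and at $v$ are comparable, and from now on we evaluate $\tau_j$ at $v$. By \eqref{derivs} and \eqref{sizes},
\begin{equation}\label{drift}
\lambda'=O(L\sqrt N),\qquad M_j(v)-n_j=O\big(\tau_j\sqrt{Nv_j}\big)\quad(j\notin I_0).
\end{equation}

If $J\ne I$, let $\ell$ and $d$ be the minima over $j\notin J$ of $\ip{\lambda}{\alpha_j^\vee}$ and of $1-v_j$, respectively. By \eqref{sizes} and $\tau_j\le L$, both $\ell/(L\sqrt N)$ and $dL\sqrt N$ tend to infinity. Hence $\ell d\to\infty$. In all cases, Proposition \ref{formula} shows that our coefficient is a positive multiple of
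\begin{equation}\label{integral}
\int\Psi(\theta)\,\frac{\Pi_J(x+i\theta)}{\Pi_J(x)}\,\big(p_\lambda(\theta')+o(1)\big)\,\delta_J(\theta')\,d\theta .
\end{equation}
Here the $o(1)$ is uniform in $\theta$, and
\[
\Psi(\theta)=\frac{g(x+i\theta)}{g(x)}e^{-i\ip{\lambda''}{\theta}}
=e^{i\ip{\lambda'}{\theta'}+i\sum n_j\vartheta_j}\,\frac{G(ve^{-i\vartheta})}{G(v)}.
\]
The first expression shows that $\Psi$ is $W_J$-invariant.

\medskip\noindent
\emph{Step 3: Rescaling.}
We use the coordinates
\[
t=L\sqrt N\,\theta',\qquad s_j=\tau_j\sqrt{Nv_j}\,\ip{\alpha_j}{\theta''}\ \ (j\in I_1),\qquad \vartheta_j\ \ (j\in I_0).
\]
In the limit, $t$ and $s$ range over whole vector spaces. We have $\tau_j=L$ for $j\in J$, and $\tau_j\sqrt{v_j}\le L$ for all $j$. Hence
\[
N\sum_{j\notin I_0}v_j\tau_j^2\vartheta_j^2\asymp\varrho^2,\qquad\text{where }\varrho^2=|t|^2+|s|^2 .
\]
By (S4),
\begin{equation}\label{dominate}
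|\Psi|\le(1+c\varrho^2/N)^{-N/C_0}.
\end{equation}

Let $\alpha\in R^J$. Summing over the simple roots $\alpha_j$ that occur in $\alpha$, we have
\[
\Big|\frac{1-v^\alpha e^{-i\ip{\alpha}{\theta}}}{1-v^\alpha}-1\Big|\le C\sum_j\frac{v_j|\vartheta_j|}{1-v^\alpha}=o(1)\,(1+\varrho).
\]
Indeed, $v_j|\vartheta_j|\le C(1+\varrho)/(\tau_j\sqrt N)$ for all $j$. For $j\notin J$ we then use $1-v^\alpha\ge1-v_j$, and for $j\in J$ we use $1-v^\alpha\ge d$. So the quotient of the values of $\Pi_J$ in \eqref{integral} tends to $1$, and it is bounded by a fixed polynomial in $\varrho$.

After multiplication by a power of $L\sqrt N$, the weight $\delta_J$ converges to
\[
\delta_\infty(t)=\prod_{\alpha\in R_+\cap R_J}|\ip{\alpha}{t}|^{2k_\alpha}
\]
and is bounded by it. We may assume that $\lambda'/(L\sqrt N)\to a$. By \eqref{bessel}, $p_\lambda(\theta')$ then converges to the Bessel function $\cB^J_k(a,-it)$ of $R_J$.

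\medskip\noindent
\emph{Step 4: The limit.}
On bounded sets of the new coordinates, the increments $\Delta_j=v_j(e^{-i\vartheta_j}-1)$ satisfy $\tau_j\Delta_j=O(N^{-1/2})$. For $j\in I_0$ they satisfy $\tau_j\Delta_j=O(1/N)$. Taylor's formula and \eqref{derivs} give
\begin{align*}
\log\Psi={}&i\ip{\lambda'}{\theta'}+\sum_{j\notin I_0}\Big(i(n_j-M_j)\vartheta_j-\frac12M_j\vartheta_j^2\Big)
-\frac12\sum_{j,l\notin I_0}v_jv_l\,\partial_j\partial_l\varphi\;\vartheta_j\vartheta_l\\
&+\sum_{j\in I_0}\big(M_j(e^{-i\vartheta_j}-1)+in_j\vartheta_j\big)+o(1),
\end{align*}
where $M_j$ and the derivatives of $\varphi$ are evaluated at $v$.

By \eqref{derivs} and \eqref{drift}, the first line is a polynomial in $(t,s)$ with bounded coefficients. We may assume that it converges to $i\Lambda(t,s)-\frac12H(t,s)$, where $\Lambda$ is a real linear form and $H$ is a real quadratic form. By \eqref{dominate}, $H$ is positive definite. For $j\in I_0$, by (S2) and \eqref{derivs}, we may assume that $M_j(v)\to b_j\in(0,\infty)$.

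The limit of $\Psi$ is invariant under $W_J$ acting on $t$. The spans of the irreducible components of $R_J$ are nontrivial, pairwise inequivalent irreducible representations of $W_J$. Therefore $\Lambda$ depends only on $s$, and
\[
H(t,s)=\sum_mh_m|t_m|^2+H_1(s),
\]
where the $t_m$ are the components of $t$, each $h_m>0$, and $H_1$ is positive definite.

By \eqref{dominate} and dominated convergence, a positive multiple of \eqref{integral} converges to
\begin{multline*}
\int e^{-\sum h_m|t_m|^2/2}\,\cB^J_k(a,-it)\,\delta_\infty(t)\,dt\\
\times\int e^{i\Lambda(s)-H_1(s)/2}\,ds\times\prod_{j\in I_0}\frac{2\pi e^{-b_j}b_j^{n_j}}{n_j!}.
\end{multline*}
The first factor is positive by \eqref{gauss}, applied to each component of $R_J$. The second is the Fourier transform of a centered Gaussian, so it is positive, and so is the third. Thus our coefficient, which is real, is eventually positive. This is a contradiction.
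\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Combine Propositions \ref{admissible} and \ref{saddle}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{powers}]
$\underline{\text{(a)}\implies\text{(b)}}$: By Theorem \ref{TT}, some odd power of $F$ has positive coefficients at all lattice points of its Newton polytope. Hence $F>0$ on $[0,1]^r$. Since $\mu$ is regular, these lattice points include $0,\alpha_1,\dots,\alpha_r$. By Lemma \ref{fixed}, $f$ is $(1,C_0)$-admissible for some $C_0$, and Proposition \ref{saddle} gives (b).

\smallskip\noindent
$\underline{\text{(b)}\implies\text{(c)}}$: This is immediate.

\smallskip\noindent
$\underline{\text{(c)}\implies\text{(a)}}$: Suppose that $f^N$ is fully $k$-positive. Each $P_\lambda$ has nonnegative coefficients and contains $e^\lambda$. So $f^N$ has a positive coefficient at $e^{w\lambda}$ for every $w\in W$ and every dominant $\lambda\le N\mu$. These exponents are exactly the points of $N\mu+Q$ in the convex hull of $W(N\mu)$. Theorem \ref{TT} now gives (a).
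\end{proof}

\section{Application to $\beta$-addition}\label{s6}

\begin{proof}[Proof of Corollary \ref{cor}]
Choose weights $\mu_l(T)$ with $\mu_l(T)/T\to a_l$ as $T\to\infty$. For large $T$, all the numbers $\ip{\mu_l(T)}{\alpha_j^\vee}$ lie in $[TL/2,\,2ATL]$, and $TL/2\ge1$. By Theorem \ref{main},
\[
\prod_{l=1}^N\frac{P_{\mu_l(T)}(z/T)}{P_{\mu_l(T)}(0)}=\sum_\lambda m_T(\lambda)\,\frac{P_\lambda(z/T)}{P_\lambda(0)}
\qquad\text{with all }m_T(\lambda)\ge0 .
\]
Setting $z=0$ shows that $\mathfrak m_T=\sum_\lambda m_T(\lambda)\delta_{\lambda/T}$ is a probability measure, where $\delta_{\lambda/T}$ is a point mass. These measures are supported in a fixed compact subset of the closed Weyl chamber. Hence a subsequence converges weakly to a probability measure $\mathfrak m$.

Since \eqref{bessel} holds along every sequence for which $\lambda/T$ converges, the difference
\[
P_\lambda(z/T)/P_\lambda(0)-\cB_k(\lambda/T,z)
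\]
tends to zero uniformly for $\lambda/T$ in that compact set. Letting $T\to\infty$ along the subsequence gives the asserted formula.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BCG} F. Benaych-Georges, C. Cuenca and V. Gorin, \emph{Matrix addition and the Dunkl transform at high temperature}, Comm. Math. Phys. \textbf{394} (2022).
\bibitem{BO} S. Ben Sa\"{\i}d and B. {\O}rsted, \emph{Bessel functions for root systems via the trigonometric setting}, Int. Math. Res. Not. (2005).
\bibitem{Bi} P. Biane, \emph{Estimation asymptotique des multiplicit\'es dans les puissances tensorielles d'un $\mathfrak g$-module}, C. R. Acad. Sci. Paris S\'er. I \textbf{316} (1993).
\bibitem{CD} D. Catlin and J. D'Angelo, \emph{An isometric imbedding theorem for holomorphic bundles}, Math. Res. Lett. \textbf{6} (1999).
\bibitem{Ch} I. Cherednik, \emph{A unification of Knizhnik--Zamolodchikov and Dunkl operators via affine Hecke algebras}, Invent. Math. \textbf{106} (1991).
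\bibitem{DA} V. De Angelis, \emph{Asymptotic expansions and positivity of coefficients for large powers of analytic functions}, Int. J. Math. Math. Sci. (2003).
\bibitem{Du} C. Dunkl, \emph{Integral kernels with reflection group invariance}, Canad. J. Math. \textbf{43} (1991).
\bibitem{GM} V. Gorin and A. Marcus, \emph{Crystallization of random matrix orbits}, Int. Math. Res. Not. (2020).
\bibitem{He} G. Heckman, \emph{Root systems and hypergeometric functions II}, Compositio Math. \textbf{64} (1987).
\bibitem{dJ} M. de Jeu, \emph{Paley--Wiener theorems for the Dunkl transform}, Trans. Amer. Math. Soc. \textbf{358} (2006).
\bibitem{Le} N. Levinson, \emph{The asymptotic nature of solutions of linear systems of differential equations}, Duke Math. J. \textbf{15} (1948).
\bibitem{Ma} A. Matsuo, \emph{Integrable connections related to zonal spherical functions}, Invent. Math. \textbf{110} (1992).
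\bibitem{O89} E. Opdam, \emph{Some applications of hypergeometric shift operators}, Invent. Math. \textbf{98} (1989).
\bibitem{O95} E. Opdam, \emph{Harmonic analysis for certain representations of graded Hecke algebras}, Acta Math. \textbf{175} (1995).
\bibitem{Rem} \emph{Remarks on Stanley's conjecture for Macdonald polynomials}, preprint, arXiv:2612.37640.
\bibitem{R03} M. R\"osler, \emph{A positive radial product formula for the Dunkl kernel}, Trans. Amer. Math. Soc. \textbf{355} (2003).
\bibitem{R10} M. R\"osler, \emph{Positive convolution structure for a class of Heckman--Opdam hypergeometric functions of type $BC$}, J. Funct. Anal. \textbf{258} (2010).
\bibitem{RJ} M. R\"osler and M. de Jeu, \emph{Asymptotic analysis for the Dunkl kernel}, J. Approx. Theory \textbf{119} (2002).
\bibitem{Sa} S. Sahi, \emph{A new formula for weight multiplicities and characters}, Duke Math. J. \textbf{101} (2000).
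\bibitem{St} R. Stanley, \emph{Some combinatorial properties of Jack symmetric functions}, Adv. Math. \textbf{77} (1989).
\bibitem{TT} C. Tan and W.-K. To, \emph{Characterization of polynomials whose large powers have fully positive coefficients}, arXiv preprint (2019).
\bibitem{TZ} T. Tate and S. Zelditch, \emph{Lattice path combinatorics and asymptotics of multiplicities of weights in tensor powers}, J. Funct. Anal. \textbf{217} (2004).
\bibitem{Th} A. Thom, \emph{Bergman's amalgamation problem over the circle}, preprint, arXiv:2609.27820.
\end{thebibliography}
\end{document}
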